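# Nearly optimal bounds in the BFC theorem for the lower central series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detomi, Donadze, Morigi and Shumyatsky proved that if every element of a group $G$ has at most $m$ conjugates under $\gamma_n(G)$, then $|\gamma_{n+1}(G)|$ is bounded by some function of $m$ and $n$. We prove the bound $m^{n+2+\frac12\log_2m}$. For every $n$ and every power $m$ of $2$, we show that this exponent is optimal to within $9/2$. The bound is new even for $n=1$, where we also prove Wiegold's conjecture $|G'|\le m^{(1+\log_2m)/2}$ for all $m\ge2^{200}$.

## 1. Introduction

All logarithms are to base $2$. For positive integers $m,n$, we consider groups $G$ satisfying
$$|x^{\gamma_n(G)}|\le m\qquad\text{for all }x\in G.\tag{$*$}$$
Let $f(m,n)$ be the supremum of $|\gamma_{n+1}(G)|$ over all such groups.

### Previously known results

Detomi, Donadze, Morigi and Shumyatsky [4, Theorem 1.2] proved that $f(m,n)$ is finite. They give no explicit bound, and I know of none in the literature for $n\ge2$. Earlier, Fernández-Alcober and Morigi [5] proved boundedness under the stronger hypothesis $|\gamma_n(G):\gamma_n(G)\cap Z(G)|\le m$. Rank analogues of that result, without explicit bounds, appear in [2].

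The case $n=1$ is B. H. Neumann's BFC theorem [12]. Wiegold [18] conjectured that
$$f(m,1)\le m^{(1+\log m)/2},$$
a value attained when $m$ is a power of $2$. Vaughan-Lee [17] proved the conjecture for nilpotent groups. P. M. Neumann and Vaughan-Lee [13] obtained $m^{(5+\log m)/2}$ for soluble groups. For arbitrary groups, bounds $m^{(c+\log m)/2}$ were proved by Cartwright [3] with $c=41$, by Segal and Shalev [14] with $c=13$, and by Guralnick and Maróti [10] with $c=7$. The last is recorded as the best known bound in [8].

### New results

**Theorem A.** *If $G$ satisfies $(*)$, then*
$$|\gamma_{n+1}(G)|\le m^{\,n+2+\frac12\log m}.$$

**Theorem B.** *For every prime $p$ and all positive integers $r,n$,*
$$f(p^r,n)\ge p^{(n-2)r+\binom r2}.$$
*Moreover, $f(m,n)\ge m^{n-2}$ for all $m,n$.*

Thus, whenever $m$ is a power of $2$,
$$m^{\,n-\frac52+\frac12\log m}\le f(m,n)\le m^{\,n+2+\frac12\log m}.$$
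The theorems determine the leading growth in each variable. For every fixed $m$ we have $\lim_{n\to\infty}f(m,n)^{1/n}=m$. For every fixed $n$ we have $\log f(m,n)=\frac12(\log m)^2+O_n(\log m)$.

For $n=1$, Theorem A improves the Guralnick–Maróti constant to $c=6$. For large $m$ we obtain the optimal constant.

**Theorem C.** *Wiegold's conjecture holds for $m\ge2^{200}$: if all conjugacy classes of $G$ have size at most $m$, then $|G'|\le m^{(1+\log m)/2}$.*

We also quantify the version of the theorem in [4] that uses only the set $X_n$ of values of the word $[x_1,\dots,x_n]$.

**Corollary D.** *If $|x^{X_n}|\le m$ for all $x\in G$, then $|\gamma_{n+1}(G)|\le M^{n+2+\frac12\log M}$, where $M=(2m^2)^m$.*

By Theorem B, exponential growth in $n$ is necessary here too. We do not determine $f(m,n)$ exactly in general, and we do not settle Wiegold's conjecture below $2^{200}$.

The proof treats the nilpotent residual $R$ and the quotient $G/R$ separately. We bound the contribution of $G/R$ in terms of an *average* class size, which allows the two estimates to be added without loss in the leading terms. The estimate for $R$ uses the classification of finite simple groups, through (F1)–(F3) below.

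## 2. Preliminaries

**Reduction to finite groups.** The hypotheses of Theorems A and C and Corollary D pass to subgroups and quotients. By [4], each implies that $\gamma_{n+1}(G)$ is finite. Choose a finitely generated subgroup $H$ with $\gamma_{n+1}(H)=\gamma_{n+1}(G)$. Being finitely generated and finite-by-nilpotent, $H$ is residually finite. Hence $\gamma_{n+1}(H)$ maps injectively into some finite quotient of $H$. It therefore suffices to prove the upper bounds for finite groups, and all groups in Sections 3–5 are finite.

We write $\operatorname{avg}$ for the uniform average over a finite set. If $x$ acts on a finite group $A$, put
$$\ell_A(x)=\log|A:C_A(x)|.$$
For an $x$-invariant normal subgroup $B$ of $A$, we have the elementary inequalities
$$\ell_A(xy)\le\ell_A(x)+\ell_A(y),\qquad \ell_A(x)\ge\ell_B(x)+\ell_{A/B}(x).\tag{1}$$
Averaging such quantities over chief factors is an idea used in [13, 14, 10].

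We quote the following results.

* **(F1)** If $V$ is a non-central chief factor of a finite group $G$, then $\operatorname{avg}_{x\in G}\ell_V(x)\ge\frac12\log|V|$ [10, Theorems 1.1 and 1.4].
* **(F2)** If $V$ is a faithful irreducible module for a finite group $G$, then $\dim H^1(G,V)\le\frac12\dim V$ [9].
* **(F3)** The Schur multiplier of a nonabelian finite simple group $S$ has order at most $|S|^{1/2}$. This is immediate from the known list of multipliers.
* **(F4)** If $P$ is a finite $p$-group, $b\ge0$ is an integer and $|P'|>p^{b(b-1)/2}$, then $P$ is generated by its elements with at least $p^b$ conjugates [15, Theorem 1.1].
* **(F5)** In a finite group, if $y\in X_n$, then every generator of $\langle y\rangle$ lies in $X_n$ [11, Lemma 1 and Theorem 3].

We also use a standard consequence of the Jacobi identity.

* **(J)** Given a Lie monomial and a chosen entry, the monomial is an integer combination of left-normed monomials in the same entries, each beginning with the chosen entry.

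## 3. Nilpotent groups

The first lemma is a weighted, averaged analogue of the compression results for spaces of matrices of bounded rank [6, 7].

**Lemma 1.** *Let $A\times X\to W$, $(a,x)\mapsto ax$, be a bilinear map of finite abelian groups, and put $\rho=\operatorname{avg}_{x\in X}\log|Ax|$. For every $\lambda>0$ there is a subgroup $K\le A$ such that*
$$\lambda\log|A:K|+\log|KX|\le(\lambda+1)\rho,$$
*where $KX$ is the subgroup generated by all $ax$ with $a\in K$, $x\in X$.*

*Proof.* For $K\le A$ and $D\le W$, put $\rho(K,D)=\operatorname{avg}_x\log|Kx+D:D|$. Fix $\theta>\lambda+1$ and choose $(K,D)$ minimizing
$$\Phi(K,D)=\lambda\log|A:K|+\log|D|+\theta\rho(K,D).$$
Write $t=\rho(K,D)$, $K_x=\{a\in K:ax\in D\}$ and $D_x=Kx+D$. Then $\log|K:K_x|=\log|D_x:D|$, and this quantity has average $t$.

The homomorphism $K_{x-y}\to(D_x\cap D_y)/D$ given by $a\mapsto ax+D$ has kernel $K_x\cap K_y$. Hence
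$$\log|K:K_x\cap K_y|\le\log|K:K_{x-y}|+\log|D_x:D|-\log|D_x+D_y:D_y|.$$
Averaging over $x$ and $y$ gives
$$t+\operatorname{avg}_y\rho(K_y,D)\le2t-\operatorname{avg}_y\rho(K,D_y).$$
By minimality,
$$0\le\operatorname{avg}_y\bigl(\Phi(K_y,D)+\Phi(K,D_y)-2\Phi(K,D)\bigr)\le(\lambda+1-\theta)t.$$
Thus $t=0$, so $KX\le D$. Consequently
$$\lambda\log|A:K|+\log|KX|\le\Phi(K,D)\le\Phi(A,0)=\theta\rho.$$
There are only finitely many subgroups $K$, so we may let $\theta$ decrease to $\lambda+1$. ∎

In the next two lemmas, $L=\bigoplus_{k\ge1}L_k$ is a finite graded Lie ring generated by $L_1$.

**Lemma 2.** *Suppose $L$ is generated by $x_1,\dots,x_d\in L_1$. Let $K$ be an additive subgroup of $L_k$, and put $\kappa=\log|L_k:K|$. Then*
$$\log|L_{k+1}:[K,L_1]|\le\kappa\Bigl(\min(k,d)+\frac{\kappa-1}2\Bigr).$$

*Proof.* For $\alpha\in\mathbb N^d$, let $L_\alpha$ be the additive span of the monomials of multidegree $\alpha$ in the $x_i$. Order multidegrees lexicographically, and let $e_i$ denote the unit vectors.

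Filter $L_k/K$ by adjoining the $L_\alpha$ of total degree $k$ in increasing order, and call the successive factors $A_\alpha$. In the same way, filter $L_{k+1}/[K,L_1]$ with factors $B_\beta$. The order is translation invariant, so bracketing with $x_i$ induces a homomorphism $A_\alpha\to B_{\alpha+e_i}$. Each $B_\beta$ is the sum of the images associated with the pairs $(\alpha,i)$ satisfying $\alpha+e_i=\beta$.

Consider only those $\alpha$ with $A_\alpha\ne0$, and put $a_\alpha=\log|A_\alpha|$. Then $a_\alpha\ge1$ and $\sum a_\alpha=\kappa$. Call $(\alpha,i)$ *old* if $\alpha_i>0$, and *new* otherwise. The old pairs contribute at most $\min(k,d)\kappa$ to $\sum_\beta\log|B_\beta|$.

If $(\alpha,i)$ is new and $\beta=\alpha+e_i$, then $\beta_i=1$. By (J), $L_\beta$ is spanned by left-normed monomials beginning with $x_i$, and none of these ends with $x_i$. So for each $\beta$ we may discard any one new pair. When there are new pairs, discard the one with the least $\alpha$.

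For each remaining new pair $(\alpha,i)$, there is $\alpha'<\alpha$ with $A_{\alpha'}\ne0$ and $\alpha'-\alpha=e_i-e_j$ for some $j\ne i$. The pair $(\alpha',\alpha)$ determines $i$. Hence the remaining new pairs contribute at most
$$\sum_{\alpha'<\alpha}a_\alpha\le\sum_{\alpha'<\alpha}a_{\alpha'}a_\alpha=\frac12\Bigl(\kappa^2-\sum_\alpha a_\alpha^2\Bigr)\le\frac{\kappa^2-\kappa}2.\qquad∎$$

Put $\rho_k=\operatorname{avg}_{x\in L_1}\log|[L_k,x]|$. If $L_{k+1}\ne0$, then $\rho_k\ge\frac12$, since the elements of $L_1$ centralizing $L_k$ form a proper subgroup.

**Lemma 3.** *If $\rho_t<1$, there is a subring $H$, generated by at most $t+1$ elements of $L_1$, such that $H_k=L_k$ for all $k\ge t+2$.*

*Proof.* Since $[L_t,x]\le[L_t,y]+[L_t,x-y]$, averaging over $y$ gives $\log|[L_t,x]|\le2\rho_t<2$.

Suppose some $[L_t,x]$ has order $3$. Then the $y$ for which $|[L_t,y]|$ is prime to $3$ form the kernel of a nonzero homomorphism from $L_1$ to a $3$-group. This gives $\rho_t\ge\frac23\log3>1$, a contradiction.

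So every map $\operatorname{ad}x:L_t\to L_{t+1}$ has image of order at most $2$. Any two nonzero such maps have the same kernel or the same image, since otherwise their sum has image of order $4$. It follows that all the nonzero maps have the same kernel, or all have the same image. Thus $|L_t:C_{L_t}(L_1)|\le2$ or $|L_{t+1}|\le2$.

In either case there are $s\in\{t,t+1\}$ and $w=[y_1,\dots,y_s]$, with $y_i\in L_1$, such that $L_s=\mathbb Zw+C_{L_s}(L_1)$. Let $H$ be generated by the $y_i$. By (J), $[H_k,L_1]\le[L_k,H_1]$ for every $k$. Therefore
$$L_{s+1}=[w,L_1]\le[L_s,H_1]=[w,H_1]\le H_{s+1}.$$
If $L_k=H_k$, then likewise $L_{k+1}=[H_k,L_1]\le[L_k,H_1]=H_{k+1}$. Induction finishes the proof. ∎

**Proposition 4.** *Let $G$ be nilpotent, and put $\rho=\operatorname{avg}_{x\in G}\log|x^{\gamma_n(G)}|$. Then*
$$\log|\gamma_{n+1}(G)|\le(n+2)\rho+\tfrac12\rho^2.$$

*Proof.* Let $L$ be the associated Lie ring, with $L_k=\gamma_k(G)/\gamma_{k+1}(G)$. If $g\in G$ has image $x\in L_1$, then the image of $C_{\gamma_k(G)}(g)$ in $L_k$ lies in the kernel of $\operatorname{ad}x$. Hence $|g^{\gamma_n(G)}|\ge\prod_{k\ge n}|[L_k,x]|$, and so $\sum_{k\ge n}\rho_k\le\rho$.

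Let $t\ge n$ be least with $\rho_t<1$. Fix $k\ge n$ with $L_{k+1}\ne0$, and put $\nu=\min(k,t+1)$. We have $\rho_i\ge1$ for $n\le i<t$, and $\rho_t\ge\frac12$ if $k>t$. Therefore
$$\nu\le n+\tfrac12+\sum_{n\le i<k}\rho_i.\tag{2}$$

Apply Lemma 1 to $L_k\times L_1\to L_{k+1}$ with $\lambda=\nu+(\rho_k+1)/2$. We obtain $K\le L_k$ such that $\kappa=\log|L_k:K|$ satisfies
$$\lambda\kappa+\log|[K,L_1]|\le(\lambda+1)\rho_k.$$
In particular $\kappa\le\rho_k+\rho_k/\lambda\le\rho_k+2$, so $\nu+(\kappa-1)/2\le\lambda$.

Now apply Lemma 2 to $L$ if $k\le t+1$, and to the subring $H$ of Lemma 3 otherwise. In both cases,
$$\log|L_{k+1}|\le\log|[K,L_1]|+\kappa\Bigl(\nu+\frac{\kappa-1}2\Bigr)\le(\lambda+1)\rho_k.$$
By (2), this is at most
$$\rho_k\Bigl(n+2+\tfrac12\rho_k+\sum_{n\le i<k}\rho_i\Bigr).$$
Summing over $k\ge n$ gives $(n+2)\sum\rho_k+\frac12(\sum\rho_k)^2$, as required. ∎

## 4. The nilpotent residual

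We first bound central chief factors in terms of non-central ones. Write $H_2(Q)=H_2(Q,\mathbb Z)$, and let $|\cdot|_p$ denote the $p$-part of an order.

Fix a group $E$ and a prime $p$. For a nontrivial irreducible $\mathbb F_pE$-module $U$, let $k_U$ be its multiplicity in a chief series of $E$, and let $q_U=|\operatorname{End}_E(U)|$. Put
$$k_U^+=\begin{cases}k_U&\text{if }|U|=q_U,\\ k_U+1&\text{if }|U|\ge q_U^2.\end{cases}$$
Sums over $U$ run over the isomorphism types with $k_U>0$.

**Lemma 5.** *Suppose $p\nmid|E:E'|$. Let $c$ be the logarithm of the product of the orders of the central $p$-factors in a chief series of $E$. Then*
$$c\le\frac12\sum_Uk_U\bigl(\log|U|+k_U^+\log q_U\bigr)+\sum_S\log|H_2(S)|_p,$$
*where $S$ runs over the nonabelian composition factors of $E$, with multiplicity.*

*Proof.* Put $\mu(Q)=\log|H_2(Q)|_p$. We follow $\mu$ through the quotients of $E$ by the terms of a chief series, starting with the trivial quotient. Each step passes from $\bar Q=Q/V$ to $Q$, where $V$ is minimal normal in $Q$.

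Suppose $V$ is central of order $p$. We use Ganea's exact sequence (see [16])
$$V\otimes Q^{\rm ab}\to H_2(Q)\to H_2(\bar Q)\to V\to Q^{\rm ab}.$$
Since $Q^{\rm ab}$ is a $p'$-group, it gives $\mu(Q)=\mu(\bar Q)-\log p$.

For the other steps, the Lyndon–Hochschild–Serre spectral sequence shows that
$$|H_2(Q)|\quad\text{divides}\quad|H_2(\bar Q)|\,|H_1(\bar Q,V^{\rm ab})|\,|H_2(V)_{\bar Q}|.\tag{3}$$
If $V$ is an abelian $p'$-group, $\mu$ does not increase. If $V=S^j$ is nonabelian, $\mu$ increases by at most $j\log|H_2(S)|_p$.

Let $V_1,V_2,\dots$ be the non-central abelian $p$-factors, in the order encountered. Put $b_{ij}=\log|\operatorname{Hom}_E(V_i,V_j^*)|$, so that $b_{ij}=b_{ji}$. Consider the step $V=V_i$. The module $H_2(V)=\Lambda^2V$ is a quotient of $V\otimes V$, so $\log|H_2(V)_{\bar Q}|\le b_{ii}$.

The group $H_1(\bar Q,V)$ is dual to $H^1(\bar Q,V^*)$. With $C=C_{\bar Q}(V)$, inflation–restriction gives
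$$|H^1(\bar Q,V^*)|\le|H^1(\bar Q/C,V^*)|\,|\operatorname{Hom}_{\bar Q}(C,V^*)|.$$
Filter $C$ by chief factors of $\bar Q$. By the Jordan–Hölder theorem, the last factor has logarithm at most $\sum_{j<i}b_{ij}$. Thus this step increases $\mu$ by at most $h(V_i)+\sum_{j\le i}b_{ij}$, where
$$h(U)=\log|H^1(E/C_E(U),U^*)|.$$

Since $q_U=q_{U^*}$, we have
$$\sum_{i,j}b_{ij}=\sum_Uk_Uk_{U^*}\log q_U\le\sum_Uk_U^2\log q_U,\qquad \sum_ib_{ii}\le\sum_Uk_U\log q_U.$$
Adding all the steps and using $\mu(E)\ge0$, we obtain
$$c\le\sum_Uk_U\Bigl(h(U)+\tfrac12(k_U+1)\log q_U\Bigr)+\sum_S\log|H_2(S)|_p.$$
If $|U|=q_U$, then $E/C_E(U)$ embeds in $\mathbb F_{q_U}^{\times}$ and is a $p'$-group, so $h(U)=0$. Otherwise $h(U)\le\frac12\log|U|$ by (F2). The lemma follows. ∎

**Proposition 6.** *Let $R=\gamma_\infty(G)$, and suppose $\ell_R(x)\le r$ for all $x\in G$. Fix a $G$-chief series of $R$, and put $u=\frac12\sum_V\log|V|$, summed over its non-central factors. Then $u\le\operatorname{avg}_{x\in G}\ell_R(x)\le r$, and*
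$$\log|R|\le3u+\tfrac{19}{20}\,u\bigl(r-\tfrac u2\bigr),\tag{4}$$
$$\log|R|\le3u+\tfrac43u^2.\tag{5}$$

*Proof.* The first assertion follows from (1) and (F1).

For a prime $p$, let $E=O^p(G)$. Since $G/R$ is nilpotent, $E/R$ is its Hall $p'$-subgroup. Also $p\nmid|E:E'|$.

The group $E$ acts nontrivially on each non-central abelian $p$-chief factor $V$ of $G$, because the $p$-group $G/E$ has no nontrivial irreducible module in characteristic $p$. By Clifford's theorem, $V$ is a direct sum of nontrivial irreducible $E$-modules. These form one $G$-conjugacy class and occur with equal multiplicities.

Hence the central $p$-factors of $E$ are exactly accounted for by the $G$-central $p$-factors of $R$. The nonabelian composition factors of $E$ are those of $R$. Apply Lemma 5 for every $p$ and use (F3). Since
$$\sum_{p,U}k_U\log|U|+\sum_S\log|S|=2u,$$
we obtain
$$\log|R|\le3u+\frac12\sum_{p,U}k_Uk_U^+\log q_U.\tag{6}$$

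We have $k_U^+\log q_U\le k_U\log|U|$ and $|U|\ge3$. So the last term of (6) is at most $2u^2/\log3\le\frac43u^2$. This proves (5).

To prove (4), it suffices by (6) to show, for every $p$ and $U$, that
$$\tau:=k_U^+\log q_U\le\tfrac{19}{20}\bigl(r-\tfrac u2\bigr)\log|U|.\tag{7}$$

We first show that $\tau\le r$. By (F1) and $\ell_U(1)=0$, some $x\in E$ has $\ell_U(x)>\frac12\log|U|$. The number $\ell_U(x)$ is an integer multiple of $\log q_U$. It is therefore at least $\log q_U$, and at least $2\log q_U$ if $|U|\ge q_U^2$. By (1), $\tau\le k_U\ell_U(x)\le r$.

As $r\le2(r-u/2)$ and $2<\frac{19}{20}\log5$, this proves (7) for $|U|\ge5$.

Now let $|U|\in\{3,4\}$, and put $C=C_E(U)$. If $|U|=3$, then $|E:C|=2$. If $|U|=4$, then $|E:C|=3$, since $E=O^2(G)$ has no quotient $\mathrm{Sym}(3)$. In both cases $q_U=|U|$ and $\tau=k_U\log|U|$.

Suppose $U$ has a non-isomorphic $G$-conjugate. A group is not the union of two proper subgroups, so some element of $E$ acts nontrivially on both modules. Then $2\tau\le r$ by (1). Hence $\tau\le r-u/2$, and (7) holds.

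We may therefore assume that $U$ is $G$-invariant, so $C\trianglelefteq G$. Let $\mathcal V$ be the family of factors of our $G$-chief series that involve $U$. Each is a sum of copies of $U$, so $\sum_{V\in\mathcal V}\log|V|=\tau$.

Define $H$ by $H/C=O_p(G/C)$. Every $V\in\mathcal V$ is a nontrivial irreducible $\mathbb F_p[G/H]$-module. The subgroup $H/C$ is the core of a Sylow $p$-subgroup of $G/C$, which has index $|E:C|$. Thus $G/H$ is a transitive permutation group of degree $|E:C|$.

*Case $|U|=4$.* Here $G/H$ is $C_3$ or $\mathrm{Sym}(3)$, and each $V\in\mathcal V$ is its natural module of order $4$. The average of $\ell_V$ is respectively $\frac43$ or $\frac76$, and so is at least $\frac7{12}\log|V|$. Using (F1) for the other non-central factors gives $u+\tau/12\le r$. Together with $\tau\le r$, this yields
$$\tau\le\tfrac{24}{13}\bigl(r-\tfrac u2\bigr).$$
Since $\frac{24}{13}<\frac{19}{10}$, (7) follows.

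*Case $|U|=3$.* Here $|G:H|=2$, and the elements outside $H$ invert every $V\in\mathcal V$. Let $\ell'$ be the sum of the $\ell_V$ over the non-central factors outside $\mathcal V$. By (1), $\ell'\le r-\tau$ on $G\setminus H$. Every element of $H$ is a product of two elements outside $H$, so $\ell'\le2(r-\tau)$ on $H$. By (F1),
$$u-\tfrac\tau2\le\operatorname{avg}_{x\in G}\ell'(x)\le\tfrac32(r-\tau).$$
Hence $\tau\le\frac32r-u\le\frac32(r-u/2)$. Since $\frac32<\frac{19}{20}\log3=1.505\ldots$, (7) follows. ∎

## 5. Proofs of the upper bounds

**Proof of Theorem A.** Put $r=\log m$, and take $R$ and $u$ as in Proposition 6. Note that $R\le\gamma_{n+1}(G)$. By (1),
$$\operatorname{avg}_{x\in G}\ell_{\gamma_n(G)/R}(x)\le r-u.$$
Proposition 4, applied to $G/R$, gives
$$\log|\gamma_{n+1}(G):R|\le(n+2)(r-u)+\tfrac12(r-u)^2.\tag{8}$$
Add (4), and use $3\le n+2$ and $\frac12(r-u)^2+u(r-u/2)=\frac12r^2$. We obtain
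$$\log|\gamma_{n+1}(G)|\le(n+2)r+\tfrac12r^2-\tfrac1{20}u\bigl(r-\tfrac u2\bigr).\tag{9}$$
Since $0\le u\le r$, the theorem follows. ∎

**Proof of Theorem C.** Keep this notation, with $n=1$ and $r\ge200$. We must show that $\log|G'|\le\frac12r(r+1)$.

*Suppose $u\ge100$.* Then $\frac1{20}u(r-u/2)\ge ur/40\ge\frac52r$, and (9) suffices.

*Suppose $3\le u\le100$.* Adding (5) and (8) gives
$$\log|G'|\le\tfrac12r(r+1)+\tfrac{11}6u^2-\bigl(u-\tfrac52\bigr)r.$$
The convex function $\frac{11}6u^2-200(u-\frac52)$ is negative at $u=3$ and $u=100$. It is therefore negative throughout this interval, and the bound follows.

*Suppose $u<3$.* By (5), $\log|R|<21\le r$. For each Sylow subgroup $P_p$ of $G/R$, let $b_p\ge0$ be the least integer with $|P_p'|\le p^{b_p(b_p+1)/2}$. Put $\beta=\sum_pb_p\log p$. Then
$$\log|G':R|\le\tfrac12\beta(\beta+1).$$

By (F4), each $P_p$ is generated by its elements with at least $p^{b_p}$ conjugates; this is trivial if $b_p=0$. The products of such elements, one for each $p$, generate $G/R$, because each component is a power of the product. Hence $G$ is generated by the nonempty set of elements $x$ with $\ell_{G/R}(x)\ge\beta$.

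If $R=1$, then $\beta\le r$ and we are done. Otherwise $R=[R,G]$ is not central, so one of these generators has $\ell_R(x)\ge1$. By (1), $\beta\le r-1$, and therefore
$$\log|G'|\le\tfrac12r(r-1)+r=\tfrac12r(r+1).\qquad∎$$

**Proof of Corollary D.** By Theorem A, it suffices to show that $|x^{\gamma_n(G)}|\le M$ for all $x$. A bound depending on $m$ and $n$ is given in [1]. We combine a Dietzmann-type collection argument with (F5) to remove the dependence on $n$.

Let $y\in X_n$. If an orbit of $\langle y\rangle$ on $G$ under conjugation has length $e$, then (F5) gives $\varphi(e)\le m$, where $\varphi$ is Euler's function. Hence $e\le2\varphi(e)^2\le2m^2$.

Fix $x$ and write $x^{X_n}=\{x^{y_1},\dots,x^{y_m}\}$ with $y_i\in X_n$. The set $X_n$ is closed under conjugation. So for $z_1,\dots,z_l\in X_n$ we can write
$$x^{z_1\cdots z_l}=x^{y_iz_2\cdots z_l}=x^{z_2'\cdots z_l'y_i}\qquad(z_j'\in X_n).$$
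By induction on $l$, this element has the form $x^{y_{i_1}\cdots y_{i_l}}$. Choose such an expression with $(i_l,\dots,i_1)$ lexicographically greatest.

If $i_j>i_{j+1}$, write $y_{i_j}y_{i_{j+1}}=zy_{i_j}$ with $z\in X_n$, and rewrite the first $j$ factors as above. This produces a greater sequence, a contradiction. Thus $i_1\le\dots\le i_l$. It follows that $x^{\gamma_n(G)}=x^{\langle y_1\rangle\cdots\langle y_m\rangle}$, a set of size at most $(2m^2)^m$. ∎

## 6. Proof of Theorem B

**From Lie algebras to groups.** Let $\mathfrak g$ be a graded Lie algebra over $\mathbb F_p$, generated by a finite-dimensional component $\mathfrak g_1$. Suppose $\psi:\mathfrak g_{n+1}\to W$ is a linear surjection satisfying
$$\dim\psi([\mathfrak g_n,x])\le r\qquad\text{for all }x\in\mathfrak g_1.\tag{10}$$
Let $F$ be the free nilpotent group of class $n+1$ on a basis of $\mathfrak g_1$. By the Magnus–Witt theorem, its associated Lie ring is free nilpotent of class $n+1$. We therefore have surjections $\gamma_{n+1}(F)\to\mathfrak g_{n+1}\to W$.

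The kernel of the composite is central in $F$; let $G$ be the quotient by it. Then $\gamma_{n+1}(G)\cong W$. For fixed $x\in G$, (10) shows that $[y,x]$ takes at most $p^r$ values as $y$ runs over $\gamma_n(G)$. Thus $f(p^r,n)\ge|W|$.

**The cases $n\le2$.** Let $V$ have dimension $r$. For $n=1$, take the free class-two Lie algebra $V\oplus\Lambda^2V$. For $n=2$, take the semidirect product of the abelian Lie algebra $V$ with its module $\mathrm{Sym}(V)$, placing $\mathrm{Sym}^iV$ in degree $i+1$. In both cases $\dim\mathfrak g_n=r$ and $\dim\mathfrak g_{n+1}\ge\binom r2$. Taking $\psi$ to be the identity gives the required bound.

**The case $n\ge3$.** Put $h=n-2$. Let $V$ have basis $e_1,\dots,e_{h-1},y_1,\dots,y_r$. Let $\Lambda$ be its exterior algebra, and put $e=e_1\cdots e_{h-1}$. Define $\partial:\Lambda\to\Lambda\otimes V$ by $\partial1=0$ and
$$\partial(v_1\cdots v_j)=\sum_{i=1}^j(-1)^{j-i}v_1\cdots\widehat{v_i}\cdots v_j\otimes v_i.$$
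For $u'\in\Lambda^j$ and $v\in V$, we have
$$\partial(u'v)=u'\otimes v+(-1)^jv\,\partial u',\tag{11}$$
where $\Lambda$ acts on the first tensor factor by left multiplication.

Let $P$ be the quotient of $\Lambda^h$ by all basis monomials other than $ey_1,\dots,ey_r$, so that $\dim P=r$. Let $W$ be the quotient of $P\otimes V$ by the image of $\partial\Lambda^{h+1}$. That image has basis $ey_i\otimes y_j-ey_j\otimes y_i$ for $i<j$. Hence
$$\dim W=r(h-1+r)-\binom r2=(n-2)r+\binom r2.$$

Let $A$ and $B$ be copies of $\Lambda$. Make $A\oplus B\oplus(A\otimes B)$ a Lie algebra by declaring $A$ and $B$ abelian, $A\otimes B$ central, and $[u,u']=u\otimes u'$ for $u\in A$, $u'\in B$. Each $v\in V$ defines a derivation, acting by right multiplication on $A$ and $B$ and by
$$[u\otimes u',v]=uv\otimes u'+u\otimes u'v.$$

Let $\mathfrak g$ be the resulting semidirect product with the free Lie algebra on $V$. Give degree $1$ to $V$ and to the elements $a=1\in A$ and $b=1\in B$. Then $\mathfrak g$ is graded and is generated by $\mathfrak g_1=V\oplus\langle a,b\rangle$.

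Put $\eta_j=(-1)^{j(j+1)/2}$. Define $\phi:\mathfrak g_n\to P$ and $\psi:\mathfrak g_{n+1}\to W$ to vanish on the summands other than $A\otimes B$. On that summand, for $u'\in\Lambda^j$ and $u$ of the appropriate degree, set
$$\phi(u\otimes u')=\eta_{j+1}uu',\qquad\psi(u\otimes u')=\eta_j\,u\,\partial u',$$
taking images in $P$ and $W$. The map $\phi$ is surjective. We claim that, for $w\in\mathfrak g_n$ and $v\in V$,
$$\psi([w,v])=\phi(w)\otimes v,\qquad\psi([w,a])=\psi([w,b])=0\quad\text{in }W.\tag{12}$$

For $w=u\otimes u'$ with $u'\in\Lambda^j$, (11) gives
$$\psi([w,v])=\bigl(\eta_j+(-1)^j\eta_{j+1}\bigr)uv\,\partial u'+\eta_{j+1}uu'\otimes v.$$
The first coefficient is zero, which proves the first identity for such $w$. For $w$ in the other summands, both sides vanish.

The only brackets with $a$ or $b$ that have a component in $A\otimes B$ are $[w,b]=w\otimes1$ for $w\in A$, and $[w,a]=-1\otimes w$ for $w\in B$. The map $\psi$ kills the first because $\partial1=0$. It kills the second because $\partial\Lambda^{h+1}$ vanishes in $W$. This proves (12).

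By (12), $\psi$ is surjective and satisfies (10). Therefore $f(p^r,n)\ge p^{(n-2)r+\binom r2}$. Taking direct products over the prime-power factors of $m$ gives $f(m,n)\ge m^{n-2}$. ∎

These examples even satisfy $|\gamma_n(G):\gamma_n(G)\cap Z(G)|\le p^r$. So Theorem A is also nearly optimal under the stronger hypothesis of [5].
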